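\documentclass[10pt]{amsart}
\usepackage{geometry, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Principal frequencies, heat kernels, inradius]{On principal frequencies, heat kernels\\ and inradius in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35P15, 35K08, 46E35, 52A40, 60G15}
\keywords{Convex sets, inradius, Hersch-Protter inequality, heat kernel, Brascamp-Lieb-Luttinger inequality, Brezis-Nirenberg problem.}

\begin{abstract}
We prove that, among convex sets of given inradius in any dimension, the slab maximizes every multiple integral whose pair kernels are mixtures of Gaussians. The same method gives the sharp Gaussian upper bound for the Dirichlet heat kernel of a convex set in terms of its inradius. We deduce the sharp super-homogeneous Hersch-Protter inequality for all integer exponents and all powers of the Dirichlet-Laplacian, a critical version in $\R^3$ with explicit optimal constants, and the extension to every dimension of Szeg\H{o}'s bound for the conformal radius.
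\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Principal frequencies and inradius}
Let $N\ge 2$ and let $\Omega\subset\R^N$ be an open convex set with finite {\it inradius}
\[
R_\Omega=\sup_{x\in\Omega}\mathrm{dist}(x,\partial\Omega).
\]
For $2\le q<2^*$, where $2^*$ is the critical Sobolev exponent, its {\it generalized principal frequency} is
\[
\lambda_{2,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|^2_{L^2(\Omega)}}{\|u\|^2_{L^q(\Omega)}}.
\]
The {\it Hersch-Protter inequality} \cite{He, Pr} states that
\begin{equation}\label{HP}
\lambda_{2,2}(\Omega)\ge\frac{\pi^2}{4\,R_\Omega^2}.
\end{equation}
In other words, among convex sets with inradius $R$, the lowest principal frequency is that of the {\it slab}
\[
S_R=\R^{N-1}\times(-R,R).
\]
For $q<2$ a volume term has to be added, and the resulting sharp inequality was found by Brasco and Mazzoleni \cite{BM}; see \cite{PP, PZ} for later developments. For $q>2$, Brasco \cite[Proposition 6.3]{Bra} proved that
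\begin{equation}\label{HPq}
\lambda_{2,q}(\Omega)\ge \frac{C_{N,q}}{R_\Omega^{2+\frac{2-q}{q}N}}
\end{equation}
for some $C_{N,q}>0$. He asked for the sharp constant in \cite[Open Problem 1]{Bra}, and the question is recalled in \cite{BM}.

The estimates for $q\le2$ reduce to one-dimensional problems along the normals to $\partial\Omega$. For $q>2$ the extremals of a slab are localized in all directions, and in a general convex set their location is unknown. Monotonicity with respect to inclusion does not settle the question, since a triangle with inradius $R$ is contained in no strip of width $2R$. Neither does symmetrization, which may increase the inradius. The same difficulties arise for the heat kernel and for the regular part of the Green function.

\subsection{The slab as an extremal set}
In this paper we treat all these quantities by means of one comparison principle. In the following four statements, $\Omega\subset\R^N$ is an open convex set, possibly unbounded, with $R_\Omega<+\infty$.

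We call {\it Gaussian mixture} a function of the form $f(x)=\int_{[0,\infty)}e^{-\tau|x|^2}\,d\mu(\tau)$, with $\mu$ a non-negative $\sigma$-finite measure. Constants, heat kernels, Riesz and Bessel kernels and the densities of isotropic stable processes are of this type.

\begin{teo}[Multiple integrals]\label{teo:BLL}
Let $m\ge1$ and let $f_{kl}$, for $0\le k<l\le m$, be Gaussian mixtures. Set
\[
I(D,x_0)=\int_{D^m}\ \prod_{0\le k<l\le m}f_{kl}(x_k-x_l)\,dx_1\dots dx_m.
\]
Then $I(\Omega,x_0)\le I(S_{R_\Omega},0)$ for every $x_0\in\R^N$.
\end{teo}

This is a counterpart of the Brascamp-Lieb-Luttinger inequality \cite{BLL}, with inradius and slab in place of volume and ball.

Next, we denote by $p_\Omega(t,x,y)$ the Dirichlet heat kernel of $\Omega$ and we set
\[
\Theta(\tau)=\sum_{j\in\mathbb{Z}}(-1)^j\,e^{-j^2\tau},\qquad\tau>0.
\]

\begin{teo}[Heat kernel]\label{teo:heat}
For every $t>0$ and $x,y\in\Omega$ we have
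\begin{equation}\label{heat}
p_\Omega(t,x,y)\le\Theta\left(\frac{R_\Omega^2}{t}\right)\frac{e^{-\frac{|x-y|^2}{4t}}}{(4\pi t)^{N/2}}.
\end{equation}
The inequality is strict unless $\Omega$ is a slab. For a slab, equality holds for every $t$ when $x$ and $y$ lie on the middle hyperplane.
\end{teo}

Letting $t\to+\infty$ in \eqref{heat} gives back \eqref{HP}. Integrating in $t$ gives the sharp bound for the harmonic radius of a convex set, which in $\R^3$ reads $r_\Omega(x)\le R_\Omega/\log2$ (see Section \ref{sec:further}).

We now come to principal frequencies. For $s>0$, let $\mathcal H^s(D)$ be the domain of the power $(-\Delta_D)^{s/2}$ of the Dirichlet-Laplacian of $D$, and let $[u]_s=\|(-\Delta_D)^{s/2}u\|_{L^2(D)}$. Thus $\mathcal H^1(D)=W^{1,2}_0(D)$ and $[u]_1=\|\nabla u\|_{L^2(D)}$.

\begin{teo}[Principal frequencies]\label{teo:freq}
Let $s>0$ and let $F(t)=\sum_{j\ge1}a_j\,t^j$, with all $a_j\ge0$. Set
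\[
\mathcal M(D)=\sup\left\{\int_DF(|u|)\,dx\,:\,u\in\mathcal H^s(D),\ [u]_s\le1\right\}\in[0,+\infty].
\]
Then $\mathcal M(\Omega)\le\mathcal M(S_{R_\Omega})$. In particular, for every integer $2<q<2^*$ the sharp constant in \eqref{HPq} is
\[
C_{N,q}=\lambda_{2,q}(S_1).
\]
\end{teo}

This constant is sharp among bounded convex sets as well, as one sees by exhausting $S_1$ with boxes. The choice $N=2$, $s=1$ and $F(t)=e^{4\pi t^2}-1$ shows that the strip also maximizes the Moser-Trudinger functional.

At the critical exponent in dimension three, the optimal constants can be computed.

\begin{teo}[Critical case]\label{teo:crit}
Let $N=3$. For every $u\in C^\infty_0(\Omega)$ we have
\begin{equation}\label{crit}
\int_\Omega|\nabla u|^2\,dx\ge3\left(\frac\pi2\right)^\frac43\left(\int_\Omega u^6\,dx\right)^\frac13+\frac{\pi^2}{9\,R_\Omega^2}\int_\Omega u^2\,dx.
\end{equation}
Neither constant can be increased, even among bounded convex sets.
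\end{teo}

\begin{oss}[Previous results]
The closest antecedents of Theorem \ref{teo:BLL} are the inequalities of Ba\~nuelos, Lata\l a and M\'endez-Hern\'andez \cite{BLM} and of M\'endez-Hern\'andez \cite{MH}. They allow any radially non-increasing kernels, but they concern {\it chains}, that is $f_{kl}\equiv1$ unless $l=k+1$. Chains control the survival probability $\int_\Omega p_\Omega(t,x,y)\,dy$, for which the comparison with the slab goes back to Ba\~nuelos and Kr\"oger \cite{BK}. The diagonal $p_\Omega(t,x,x)$ corresponds instead to a cycle, and Theorem \ref{teo:freq} needs graphs with arbitrarily many cycles. We are not aware of earlier sharp inradius comparisons for such graphs.

Inequality \eqref{crit} is an inradius version of the Brezis-Nirenberg inequality \cite{BN}. There the last constant depends on the volume, so that it degenerates on long sets.
\end{oss}

\begin{oss}[Method of proof]
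All four theorems follow from a Gaussian inequality, Theorem \ref{teo:gauss}. To prove it we write the logarithm of a Gaussian integral as the cost of a stochastic control problem, as in Bou\'e-Dupuis \cite{BD}, Borell \cite{Bo} and Lehec \cite{Le}. The new step is to attach a copy of the optimal process of the slab to each face of a polyhedron containing $\Omega$, with all copies driven by the same noise. The normals to the faces are balanced, so the unknown location drops out. The interaction between different faces is controlled by the FKG inequality.

To pass from multiple integrals to Theorem \ref{teo:freq} we use Gelfand's spectral radius formula in an algebra of symmetric tensors. The link between large Feynman graphs and extremals of Sobolev inequalities is an idea of Lipatov \cite{Li}. Related finite-dimensional facts are in \cite{Fr, GSV}.
\end{oss}

\begin{oss}[Integrality matters]
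The proof of Theorem \ref{teo:freq} needs non-negative Taylor coefficients. Therefore we do {\it not} determine the sharp constant in \eqref{HPq} for non-integer $q$, and our answer to \cite[Open Problem 1]{Bra} is partial. For $s=1$ it covers all integers $q\ge3$ if $N=2$, the values $q=3,4,5$ if $N=3$, and $q=3$ if $N=4,5$. For general $s$, the same theorem treats all integers $q\ge 2$ with $q\,(N-2s)<2N$.
\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects some facts on convex sets and heat kernels. The Gaussian inequality is proved in Section \ref{sec:gauss}. We deduce Theorems \ref{teo:BLL} and \ref{teo:heat} in Section \ref{sec:heat} and Theorem \ref{teo:freq} in Section \ref{sec:freq}. Section \ref{sec:further} contains the proof of Theorem \ref{teo:crit} and two more consequences. Two probabilistic lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

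\subsection{Notation}
Vectors and matrices carry the Euclidean scalar product, denoted by a dot. A function on $\R^m$ is {\it non-decreasing} if it is so in each variable. For a symmetric positive definite $m\times m$ matrix $A$, we let $\gamma_A$ be the probability measure on $\R^m$ with density proportional to $e^{-Ay\cdot y/2}$. We say that such a matrix is {\it ferromagnetic} if $A_{kl}\le0$ for $k\ne l$.

We denote by $\gamma_A^N$ the law of an $m\times N$ matrix $X$ whose columns are independent, each with law $\gamma_A$. In terms of the rows $X_1,\dots,X_m\in\R^N$, its density is proportional to
\[
\exp\Big(-\frac12\sum_{k,l}A_{kl}\,X_k\cdot X_l\Big).
\]

\subsection{Inradius}
Convexity enters through the following classical fact.

\begin{lm}\label{lm:faces}
Let $\Omega\subset\R^N$ be an open convex set with $R_\Omega<+\infty$. There exist finitely many unit vectors $\nu_i$, numbers $c_i\in\R$ and weights $\alpha_i>0$ such that
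\begin{equation}\label{faces}
\Omega\subset\bigcap_i\{x\,:\,x\cdot\nu_i<c_i\},\qquad\sum_i\alpha_i=1,\qquad\sum_i\alpha_i\,\nu_i=0,\qquad\sum_i\alpha_i\,c_i\le R_\Omega.
\end{equation}
\end{lm}
\begin{proof}
The statement is invariant under translations. Let $\Omega$ be bounded, with a largest inscribed ball centered at the origin. Its support function satisfies $h_\Omega\ge R_\Omega$ on the unit sphere. Let $K$ be the compact set where equality holds. If the origin were not in the convex hull of $K$, there would be a vector $e$ with $e\cdot\nu<0$ on $K$. For small $\varepsilon>0$ we would have $h_\Omega(\nu)-\varepsilon\,e\cdot\nu>R_\Omega$ on the whole sphere, and $\Omega$ would contain a larger ball, centered at $\varepsilon\,e$. Hence Carath\'eodory's theorem gives \eqref{faces}, with at most $N+1$ vectors $\nu_i\in K$ and $c_i=R_\Omega$.

If $\Omega$ is unbounded, we assume $0\in\Omega$ and apply the previous case to $\Omega\cap\{|x|<L\}$. Along a sequence $L\to+\infty$ the vectors and the weights converge. We discard the indices whose weight tends to $0$. All the numbers $c_i$ are positive, so the remaining ones are bounded, and we can pass to the limit along a subsequence.
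\end{proof}

To a family as in \eqref{faces} we associate the number
\begin{equation}\label{chi}
\chi=\sum_{i,j}\alpha_i\,\alpha_j\,|\nu_i\cdot\nu_j|\in(0,1].
\end{equation}
If $\chi=1$, all the $\nu_i$ are parallel and $\Omega$ is contained in a slab of width $2R_\Omega$.

\subsection{Heat kernels}
We set $p(t,x)=(4\pi t)^{-N/2}\,e^{-|x|^2/4t}$. For an open set $D$ and $x,y\in D$, the ratio $p_D(t,x,y)/p(t,x-y)$ is the probability that the Brownian bridge from $x$ to $y$ in time $t$ stays in $D$. Checking this only at dyadic times gives
\[
p^n_D(t,x,y)=\int_{D^{2^n-1}}\prod_{k=1}^{2^n}p(2^{-n}t,x_k-x_{k-1})\,dx_1\dots dx_{2^n-1},\qquad x_0=x,\quad x_{2^n}=y.
\]
The laws of the maximum and of the minimum of a one-dimensional bridge have no atoms. Thus
\begin{equation}\label{dyadic}
p_D(t,x,y)\le p^n_D(t,x,y)\le p(t,x-y)\qquad\mbox{and}\qquad\lim_{n\to\infty}p^n_{S_R}=p_{S_R}.
\end{equation}
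The method of images and the eigenfunction expansion on $(-R,R)$ give
\begin{equation}\label{theta}
\frac{p_{S_R}(t,0,0)}{p(t,0)}=\Theta\left(\frac{R^2}{t}\right)=\frac{\sqrt{4\pi t}}{R}\sum_{j\ge0}e^{-\frac{(2j+1)^2\pi^2t}{4R^2}}\in(0,1).
\end{equation}

\subsection{A representation formula}\label{subsec:rep}
Let $A$ be a symmetric positive definite $m\times m$ matrix and let $W\in C^2(\R^m)$ be non-negative, with bounded first and second derivatives. For $t\ge0$ we set $C_t=(A+t\,\mathrm{Id})^{-1}$. For $h\in\R^m$, we denote by $\langle f\rangle_{t,h}$ the mean of $f$ for the probability measure proportional to
\begin{equation}\label{tilt}
\exp\Big(h\cdot y-\frac12\,Ay\cdot y-\frac t2\,|y|^2-W(y)\Big)\,dy.
\end{equation}
Given a standard Brownian motion $b$ in $\R^m$ with respect to a filtration $(\mathcal F_t)$, we define
\begin{equation}\label{process}
h_t=b_t+\int_0^t\langle y\rangle_{r,h_r}\,dr,\qquad u_t=C_t\,\langle\nabla W\rangle_{t,h_t},\qquad Y=\int_0^\infty C_t\,db_t-\int_0^\infty C_t\,u_t\,dt.
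\end{equation}
Both $C_t$ and $u_t$ are bounded by a constant times $(1+t)^{-1}$, so the integrals converge. We write $h_t(b)$ and $u_t(b)$ to stress the dependence on the path.

By Lemma \ref{lm:rep}, the equation for $h_t$ has a unique solution. The same lemma gives
\begin{equation}\label{cond}
\E[f(Y)\,|\,\mathcal F_t]=\langle f\rangle_{t,h_t},\qquad\mbox{for every bounded continuous }f,
\end{equation}
and
\begin{equation}\label{cost}
-\log\int e^{-W}\,d\gamma_A=\E\,W(Y)+\frac12\int_0^\infty\E\,|u_t|^2\,dt.
\end{equation}

\section{A Gaussian inequality}\label{sec:gauss}

\begin{teo}\label{teo:gauss}
Let $\Omega\subset\R^N$ be an open convex set with $R=R_\Omega<+\infty$, and let $\chi$ be given by \eqref{faces} and \eqref{chi}. For every ferromagnetic $m\times m$ matrix $A$ and all $z_1,\dots,z_m\in\R^N$, we have
\begin{equation}\label{gauss}
\gamma^N_A\Big(\big\{X\,:\,z_k+X_k\in\Omega\ \mbox{ for }k=1,\dots,m\big\}\Big)\le\gamma_A\Big((-R,R)^m\Big)^\frac1\chi.
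\end{equation}
\end{teo}

\begin{proof}
The proof has four steps.
\vskip.2cm\noindent
{\bf 1. Soft walls.} Let $\phi\in C^2(\R)$ be convex, with $\phi=0$ on $(-\infty,R]$, $\phi>0$ on $(R,+\infty)$ and $\phi',\phi''$ bounded. We set $s_{ik}=z_k\cdot\nu_i-c_i+R$. By \eqref{faces},
\begin{equation}\label{shift}
\sum_i\alpha_i\,s_{ik}\ge0,\qquad\mbox{for every }k.
\end{equation}
For $y\in\R^m$ and $X\in\R^{m\times N}$ we define
\[
W(y)=\sum_k\big(\phi(y_k)+\phi(-y_k)\big),\qquad V(X)=\frac2\chi\sum_i\alpha_i\sum_k\phi(X_k\cdot\nu_i+s_{ik}).
\]
We will prove that
\begin{equation}\label{soft}
-\chi\,\log\int e^{-V}\,d\gamma^N_A\ge-\log\int e^{-W}\,d\gamma_A.
\end{equation}
This is enough. Indeed, $V$ vanishes on the set appearing on the left in \eqref{gauss}. Moreover, if we replace $\phi$ by $\beta\,\phi$ and let $\beta\to+\infty$, then $\int e^{-W}d\gamma_A$ tends to $\gamma_A((-R,R)^m)$.
\vskip.2cm\noindent
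{\bf 2. Coupling.} Let $B$ be a standard Brownian motion in $\R^{m\times N}$, with filtration $(\mathcal F_t)$. We apply Subsection \ref{subsec:rep} in this space, to the potential $V$ and the operator $X\mapsto AX$. We get an adapted process $U_t$ and a random matrix $Z$ such that
\begin{equation}\label{costV}
Z=\int_0^\infty C_t\,dB_t-\int_0^\infty C_t\,U_t\,dt,\qquad-\log\int e^{-V}\,d\gamma_A^N=\E\,V(Z)+\frac12\int_0^\infty\E\,|U_t|^2\,dt.
\end{equation}
Each $b^i=B\,\nu_i$ is a standard $(\mathcal F_t)$-Brownian motion in $\R^m$. Let $u^i_t$ and $Y^i$ be given by \eqref{process}, for the potential $W$ and the noise $b^i$. Their laws do not depend on $i$, and we drop the index when only the law matters. The stochastic integrals in $Z\nu_i$ and $Y^i$ coincide, so
\begin{equation}\label{diff}
Z\,\nu_i-Y^i=\int_0^\infty C_t\,(u^i_t-U_t\,\nu_i)\,dt.
\end{equation}
We write $\phi'(y)=(\phi'(y_1),\dots,\phi'(y_m))$ and set
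\[
\Phi_t(b)=C_t\,\langle\phi'(y)\rangle_{t,h_t(b)}.
\]
This is the part of the drift due to one wall of the slab. Since $W$ is even, $h_t$ and $Y$ are odd functions of $b$, and $u_t(b)=\Phi_t(b)-\Phi_t(-b)$. As $b$ and $-b$ have the same law, we obtain
\begin{equation}\label{sym}
2\sum_k\E\,\phi(Y_k)=\E\,W(Y),\qquad2\,\E\big[\Phi_t(b)\cdot u_t(b)\big]=\E\,|u_t|^2.
\end{equation}
\vskip.2cm\noindent
{\bf 3. Interaction between faces.} We claim that the $m\times N$ matrix
\[
P_t=2\sum_i\alpha_i\,\Phi_t(b^i)\otimes\nu_i
\]
satisfies
\begin{equation}\label{key}
\E\,|P_t|^2\le\chi\,\E\,|u_t|^2.
\end{equation}
Fix $t$. For $\rho\in[-1,1]$, let $\kappa(\rho)=\E[\Phi_t(b)\cdot\Phi_t(b')]$, where $b'=\rho\,b+\sqrt{1-\rho^2}\,\widetilde b$ and $\widetilde b$ is an independent copy of $b$. The pair $(b^i,b^j)$ has this law with $\rho=\nu_i\cdot\nu_j$. Thus
\[
\E\,|P_t|^2=4\sum_{i,j}\alpha_i\,\alpha_j\,(\nu_i\cdot\nu_j)\,\kappa(\nu_i\cdot\nu_j),\qquad\E\,|u_t|^2=2\,\big(\kappa(1)-\kappa(-1)\big).
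\]
The inverse of a ferromagnetic matrix has non-negative entries, and $\phi'$ is non-decreasing. Hence each component of $y\mapsto C_t\,\phi'(y)$ is non-decreasing, and Lemma \ref{lm:mono} shows that $\kappa$ is non-decreasing.

Since $\sum_{i,j}\alpha_i\alpha_j\,\nu_i\cdot\nu_j=0$, in the expression for $\E|P_t|^2$ we may subtract the constant $(\kappa(1)+\kappa(-1))/2$ from $\kappa$. The difference has absolute value at most $(\kappa(1)-\kappa(-1))/2$. Therefore
\[
\E\,|P_t|^2\le2\,\chi\,\big(\kappa(1)-\kappa(-1)\big),
\]
which is \eqref{key}.
\vskip.2cm\noindent
{\bf 4. Conclusion.} By convexity of $\phi$,
\[
\phi(Z_k\cdot\nu_i+s_{ik})\ge\phi(Y^i_k)+\phi'(Y^i_k)\,(Z\nu_i-Y^i)_k+\phi'(Y^i_k)\,s_{ik}.
\]
We multiply by $2\alpha_i$, sum over $i$ and $k$, and take expectations. The number $\E\,\phi'(Y^i_k)\ge0$ does not depend on $i$, so the last terms give a non-negative contribution by \eqref{shift}. For the middle terms we use \eqref{diff}, and at each time $t$ we condition on $\mathcal F_t$. By \eqref{cond},
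\[
\E\big[\phi'(Y^i)\cdot(Z\nu_i-Y^i)\big]=\int_0^\infty\E\big[\Phi_t(b^i)\cdot(u^i_t-U_t\,\nu_i)\big]\,dt.
\]
Together with \eqref{sym}, this gives
\[
\chi\,\E\,V(Z)\ge\E\,W(Y)+\int_0^\infty\Big(\E\,|u_t|^2-\E\,[P_t\cdot U_t]\Big)\,dt.
\]
By Young's inequality and \eqref{key},
\[
\E\,[P_t\cdot U_t]\le\frac1{2\chi}\,\E\,|P_t|^2+\frac\chi2\,\E\,|U_t|^2\le\frac12\,\E\,|u_t|^2+\frac\chi2\,\E\,|U_t|^2.
\]
We conclude that
\[
\chi\left(\E\,V(Z)+\frac12\int_0^\infty\E\,|U_t|^2\,dt\right)\ge\E\,W(Y)+\frac12\int_0^\infty\E\,|u_t|^2\,dt.
\]
By \eqref{cost} and \eqref{costV}, this is \eqref{soft}.
\end{proof}

\section{Multiple integrals and heat kernels}\label{sec:heat}

From now on we write $R=R_\Omega$ and $S=S_R$.

\begin{proof}[Proof of Theorem \ref{teo:BLL}]
By Tonelli's theorem it is enough to consider $f_{kl}(x)=e^{-\tau_{kl}|x|^2}$, with $\tau_{kl}\ge0$. By monotone convergence we may also assume that $\tau_{0l}>0$ for every $l$. In the variables $X_k=x_k-x_0$, the integrand is then a constant multiple of the density of $\gamma^N_A$, where $A$ is positive definite and $A_{kl}=-2\,\tau_{kl}$ for $1\le k<l$. Neither $A$ nor the constant depends on $x_0$. The $\gamma^N_A$-probability that all rows belong to $S$ is $\gamma_A((-R,R)^m)$. Since $\chi\le1$, the result follows from \eqref{gauss} with $z_k=x_0$.
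\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:heat}]
Let $m=2^n-1$ and $z_k=x+k\,2^{-n}(y-x)$. At the times $k\,2^{-n}t$ the bridge from $x$ to $y$ takes the values $z_k+X_k$, where $X$ has density proportional to
\[
\exp\left(-\frac{2^n}{4t}\sum_{k=1}^{m+1}|X_k-X_{k-1}|^2\right),\qquad X_0=X_{m+1}=0.
\]
The corresponding matrix is ferromagnetic. By \eqref{dyadic} and \eqref{gauss},
\[
\frac{p_\Omega(t,x,y)}{p(t,x-y)}\le\left(\frac{p^n_S(t,0,0)}{p(t,0)}\right)^\frac1\chi.
\]
Letting $n\to\infty$ and using \eqref{theta}, we get
\begin{equation}\label{heatchi}
p_\Omega(t,x,y)\le\Theta\left(\frac{R^2}t\right)^\frac1\chi p(t,x-y).
\end{equation}
This proves \eqref{heat}, with strict inequality if $\chi<1$.

If $\chi=1$, then $\Omega$ lies in a slab $S'$ of width $2R$. When $\Omega\ne S'$, the open set $S'\setminus\overline\Omega$ is non-empty, and with positive probability the bridge visits it without leaving $S'$. Thus $p_\Omega<p_{S'}$, and \eqref{heat} for $S'$ gives the strict inequality for $\Omega$. The equality for slabs follows from \eqref{theta} by separation of variables.
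\end{proof}

We will need Theorem \ref{teo:BLL} with Dirichlet heat kernels on the edges of a graph.

\begin{lm}\label{lm:graph}
Let $w(x)=e^{-\varepsilon|x|^2}$, with $\varepsilon>0$. For $j=1,\dots,d$, let $t_j>0$ and let $k_j\ne l_j$ belong to $\{1,\dots,m\}$. Then the integral
\[
\int_{D^m}\prod_{j=1}^dp_D(t_j,x_{k_j},x_{l_j})\,\prod_{k=1}^mw(x_k)\,dx_1\dots dx_m
\]
is not larger for $D=\Omega$ than for $D=S$.
\end{lm}
\begin{proof}
With $p^n_D$ in place of $p_D$, this is a case of Theorem \ref{teo:BLL}, with $x_0=0$ and with the intermediate points as additional variables. We conclude by \eqref{dyadic} and dominated convergence.
\end{proof}

\section{Principal frequencies}\label{sec:freq}

The idea is to write a regularized version of $\mathcal M(D)$ as the spectral radius of an element $T_D$ of a Banach algebra. The norms of the powers of $T_D$ can then be compared by Lemma \ref{lm:graph}.

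We use the following form of Gelfand's theorem (see \cite[Chapters 10 and 11]{Ru}). In a commutative unital complex Banach algebra, every character $\varphi$ has norm $1$, and every element $T$ satisfies
\begin{equation}\label{gelfand}
\lim_{n\to\infty}\|T^n\|^{1/n}=\sup_\varphi|\varphi(T)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:freq}]
By monotone convergence we can assume that $F$ is a polynomial. We fix $0<\delta<1$ and $w(x)=e^{-\varepsilon|x|^2}$. The letter $D$ stands for $\Omega$ or $S$. In both cases the spectrum of $-\Delta_D$ is bounded away from $0$, by \eqref{HP}.
\vskip.2cm\noindent
{\bf 1. Regularization.} The measure $d\sigma=t^{s-1}\,dt/\Gamma(s)$ satisfies $\int_0^\infty e^{-\lambda t}\,d\sigma=\lambda^{-s}$. Let $H$ be the complex space $L^2((\delta,1/\delta)\times D;\,d\sigma\,dy)$. For $x\in D$ we define $e_x\in H$ by
\[
e_x(t,y)=p_D(t/2,x,y)\ge0.
\]
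The semigroup property gives
\begin{equation}\label{gram}
(e_x,e_{x'})_H=\int_\delta^{1/\delta}p_D(t,x,x')\,d\sigma(t).
\end{equation}
In particular, $\|e_x\|_H$ is bounded in $x$. For $g\in H$ we set
\[
Jg(x)=(g,e_x)_H,\qquad\mbox{that is}\qquad Jg=\int_\delta^{1/\delta}e^{t\Delta_D/2}\,g(t,\cdot)\,d\sigma(t).
\]
By the spectral theorem, the operator $Kf=\big((-\Delta_D)^{s/2}e^{t\Delta_D/2}f\big)_t$ is a contraction from $L^2(D)$ to $H$. Its adjoint is $(-\Delta_D)^{s/2}J$, so $[Jg]_s\le\|g\|_H$. Consequently
\begin{equation}\label{Mdelta}
M(D):=\sup\left\{\int_DF(Jg)\,w\,dx\,:\,g\ge0,\ \|g\|_H\le1\right\}\le\mathcal M(D).
\end{equation}
\vskip.2cm\noindent
{\bf 2. $M(D)$ is a spectral radius.} Let $\Pi_d$ be the orthogonal projection of the Hilbert tensor power $H^{\otimes d}$ onto the symmetric tensors. Let $\mathcal A_D$ be the space of sequences $T=(T_d)_{d\ge0}$ of symmetric tensors $T_d\in H^{\otimes d}$ with
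\[
\|T\|=\sum_{d\ge0}\|T_d\|_{H^{\otimes d}}<+\infty.
\]
With the product $(TT')_d=\Pi_d\sum_{j=0}^dT_j\otimes T'_{d-j}$, this is a commutative unital Banach algebra. It contains $H$ as its part of degree one. We define
\[
T_D=\int_DF(e_x)\,w(x)\,dx\in\mathcal A_D.
\]
The restriction of a character $\varphi$ to $H$ is a linear functional of norm at most $1$. Hence there is $g\in H$, with $\|g\|_H\le1$, such that $\varphi(e_x)=Jg(x)$ for every $x$. Since $a_j\ge0$ and $|Jg|\le J|g|$, we get
\[
|\varphi(T_D)|=\left|\int_DF(Jg)\,w\,dx\right|\le\int_DF(J|g|)\,w\,dx\le M(D).
\]
Conversely, for $g\ge0$ with $\|g\|_H\le1$, the map $T\mapsto\sum_d(T_d,g^{\otimes d})$ is a character, whose value at $T_D$ is $\int_DF(Jg)\,w\,dx$. By \eqref{gelfand},
\begin{equation}\label{radius}
M(D)=\lim_{n\to\infty}\|T_D^n\|^{1/n}.
\end{equation}
\vskip.2cm\noindent
{\bf 3. Comparison.} The part of degree $d$ of $T_D^n$ is
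\[
(T_D^n)_d=\sum_{j_1+\dots+j_n=d}a_{j_1}\cdots a_{j_n}\int_{D^n}e_{x_1}^{j_1}\cdots e_{x_n}^{j_n}\,\prod_{k=1}^nw(x_k)\,dx_1\dots dx_n.
\]
The scalar product of two products of $d$ elements of $H$ is
\[
(g_1\cdots g_d,\ g'_1\cdots g'_d)=\frac1{d!}\sum_\pi\prod_{j=1}^d(g_j,g'_{\pi(j)})_H,
\]
where $\pi$ runs over the permutations of $\{1,\dots,d\}$. Thus $\|(T^n_D)_d\|^2$ is a finite linear combination of integrals
\[
\int_{D^{2n}}\prod_{j=1}^d(e_{x_{k_j}},e_{x_{l_j}})_H\,\prod_{k=1}^{2n}w(x_k)\,dx_1\dots dx_{2n},\qquad k_j\le n<l_j.
\]
The coefficients are non-negative and independent of $D$. By \eqref{gram} and Lemma \ref{lm:graph}, each of these integrals is not larger for $\Omega$ than for $S$. Hence $\|T^n_\Omega\|\le\|T^n_S\|$ for every $n$. From \eqref{radius} and \eqref{Mdelta} we obtain
\begin{equation}\label{comp}
M(\Omega)\le M(S)\le\mathcal M(S).
\end{equation}
\vskip.2cm\noindent
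{\bf 4. Removing the regularization.} Let $u\in\mathcal H^s(\Omega)$ with $[u]_s\le1$, and let $g=K(-\Delta_\Omega)^{s/2}u$. Then $\|g\|_H\le1$ and
\[
u_\delta:=Jg=\omega_\delta(-\Delta_\Omega)\,u,\qquad\mbox{where}\quad\omega_\delta(\lambda)=\lambda^s\int_\delta^{1/\delta}e^{-\lambda t}\,d\sigma(t).
\]
Since $|u_\delta|\le J|g|$, inequality \eqref{comp} gives
\[
\int_\Omega F(|u_\delta|)\,e^{-\varepsilon|x|^2}\,dx\le\mathcal M(S).
\]
As $\delta\to0$ we have $\omega_\delta\nearrow1$, so $u_\delta\to u$ in $L^2(\Omega)$. We let $\delta\to0$ and then $\varepsilon\to0$. Fatou's lemma yields $\int_\Omega F(|u|)\,dx\le\mathcal M(S)$, as desired.

Finally, for $s=1$ and $F(t)=t^q$ we have $\mathcal M(D)=\lambda_{2,q}(D)^{-q/2}$. Thus $\lambda_{2,q}(\Omega)\ge\lambda_{2,q}(S_R)$, and the value of $C_{N,q}$ follows by scaling.
\end{proof}

\section{Further estimates}\label{sec:further}

Here we integrate \eqref{heat} in time. To justify the limits on the diagonal, we recall that by the maximum principle
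\begin{equation}\label{feel}
0\le p(t,x-y)-p_D(t,x,y)\le C_N\,\mathrm{dist}(x,\partial D)^{-N},\qquad t>0,\quad x,y\in D.
\end{equation}

For Theorem \ref{teo:crit} we need a known criterion. Let $D\subset\R^3$ be a smooth bounded domain and let $0<\lambda<\lambda_{2,2}(D)$. Let $G_{D,\lambda}$ be the Dirichlet Green function of $-\Delta-\lambda$, and set
\[
\mathcal R_{D,\lambda}(x)=\lim_{y\to x}\left(\frac1{4\pi|x-y|}-G_{D,\lambda}(x,y)\right).
\]
Then the inequality
\begin{equation}\label{druet}
\|\nabla u\|_{L^2}^2\ge3\left(\frac\pi2\right)^\frac43\|u\|^2_{L^6}+\lambda\,\|u\|_{L^2}^2,\qquad\mbox{for every }u\in C^\infty_0(D),
\end{equation}
holds if and only if $\mathcal R_{D,\lambda}\ge0$ in $D$. Necessity is in Brezis \cite[Theorem 7]{Br}, and sufficiency is a theorem of Druet \cite{Dr}; see also \cite[Section 1.1]{FKK}.

\begin{proof}[Proof of Theorem \ref{teo:crit}]
Let $0<\lambda<\pi^2/(4R^2)$ and let $D\subset\Omega$ be a smooth bounded domain. Then $\lambda<\lambda_{2,2}(D)$, and $G_{D,\lambda}=\int_0^\infty e^{\lambda t}p_D\,dt$. The function $|p(t,x-y)-e^{\lambda t}p_D(t,x,y)|$ has an integrable bound in $t$, independent of $y$. For $t\le1$ this follows from \eqref{feel}, which gives the bound $C\,t^{-1/2}$. For $t\ge1$ it follows from \eqref{heat} and \eqref{theta}. Since $p_D\le p_\Omega$, we obtain
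\begin{equation}\label{robin}
\mathcal R_{D,\lambda}(x)=\int_0^\infty\Big(p(t,0)-e^{\lambda t}p_D(t,x,x)\Big)\,dt\ge\int_0^\infty\frac{1-e^{\lambda t}\,\Theta(R^2/t)}{(4\pi t)^{3/2}}\,dt=:\Lambda(\lambda).
\end{equation}
The function $\Lambda$ is real analytic on $(-\infty,\pi^2/(4R^2))$. For $\lambda=-\omega^2$ with $\omega>0$, we integrate the series defining $\Theta$ term by term. Using $\int_0^\infty e^{-\omega^2t}p(t,x)\,dt=e^{-\omega|x|}/(4\pi|x|)$, we get
\[
\Lambda(-\omega^2)=\frac\omega{4\pi}+\sum_{j\ge1}(-1)^{j-1}\frac{e^{-2j\omega R}}{4\pi jR}=\frac{\log\big(2\cosh(\omega R)\big)}{4\pi R}.
\]
By analytic continuation,
\[
\Lambda(\lambda)=\frac{\log\big(2\cos(R\sqrt\lambda)\big)}{4\pi R},\qquad\mbox{for }0\le\lambda<\frac{\pi^2}{4R^2}.
\]
This vanishes at $\lambda=\pi^2/(9R^2)$. Hence \eqref{druet} holds with this $\lambda$ in every $D$ as above. Choosing $D$ so that it contains the support of $u$, we get \eqref{crit}.

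For sharpness, let $\pi^2/(9R^2)<\lambda<\pi^2/(4R^2)$. Let $E_L\subset S$ be the centered ellipsoid with semi-axes $L,L,R$, where $L\ge R$. It has inradius $R$, and $p_{E_L}(t,0,0)\nearrow p_S(t,0,0)$ as $L\to+\infty$. By the identity in \eqref{robin} and monotone convergence, $\mathcal R_{E_L,\lambda}(0)\to\Lambda(\lambda)<0$. Thus \eqref{druet} fails in $E_L$ for $L$ large. The first constant in \eqref{crit} is the sharp Sobolev constant of $\R^3$, and concentrating test functions show that it cannot be increased.
\end{proof}

We now turn to the {\it harmonic radius} $r_\Omega(x)$, see \cite{BF}. Let $N\ge3$, let $\mathcal G(r)=c_N\,r^{2-N}$ be the fundamental solution of $-\Delta$, and let $G_\Omega$ be the Green function of $\Omega$. Then $r_\Omega(x)$ is defined by
\[
\mathcal G(r_\Omega(x))=\lim_{y\to x}\Big(\mathcal G(|x-y|)-G_\Omega(x,y)\Big).
\]
For planar convex sets the corresponding quantity is the conformal radius, and Szeg\H{o} \cite{Sz} proved the sharp bound $r_\Omega\le4R_\Omega/\pi$.

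\begin{prop}[Harmonic radius]
Let $N\ge3$ and let $\Omega\subset\R^N$ be an open convex set with $R_\Omega<+\infty$. For every $x\in\Omega$,
\[
r_\Omega(x)\le2\left(2\sum_{j\ge1}\frac{(-1)^{j-1}}{j^{N-2}}\right)^{-\frac1{N-2}}R_\Omega.
\]
The inequality is strict unless $\Omega$ is a slab, and equality holds on the middle hyperplane of a slab. The constant is $1/\log2$ for $N=3$ and $2\sqrt6/\pi$ for $N=4$.
\end{prop}
\begin{proof}
By \eqref{feel}, dominated convergence and Theorem \ref{teo:heat},
\[
\mathcal G(r_\Omega(x))=\int_0^\infty\big(p(t,0)-p_\Omega(t,x,x)\big)\,dt\ge\int_0^\infty\frac{1-\Theta(R^2/t)}{(4\pi t)^{N/2}}\,dt=2\sum_{j\ge1}(-1)^{j-1}\,\mathcal G(2jR).
\]
We could integrate term by term because the partial sums of the alternating series are bounded by its first term. The assertions on equality follow from those in Theorem \ref{teo:heat}.
\end{proof}

The exponent $1/\chi$ in \eqref{gauss} also refines the original Hersch-Protter inequality.

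\begin{prop}[Refined Hersch-Protter inequality]
For every family as in \eqref{faces}, with $\chi$ given by \eqref{chi}, we have
\[
\lambda_{2,2}(\Omega)\ge\frac1\chi\,\frac{\pi^2}{4R_\Omega^2}.
\]
Equality holds for $\R^{N-k}\times(-R,R)^k$ with equal weights on its $2k$ faces, in which case $\chi=1/k$.
\end{prop}
\begin{proof}
By \eqref{heatchi}, the norm $e^{-t\lambda_{2,2}(\Omega)}$ of $e^{t\Delta_\Omega}$ on $L^2(\Omega)$ is at most $\Theta(R^2/t)^{1/\chi}$. We let $t\to+\infty$ and use \eqref{theta}. The equality follows by separation of variables.
\end{proof}

\appendix

\section{Two probabilistic lemmas}

We use the notation of Subsection \ref{subsec:rep}. The first lemma is known: $h_t$ is the tilt in Eldan's stochastic localization \cite{El}, and \eqref{cost} is the equality case of the variational formula of \cite{BD, Bo}, see also \cite{Le}. We prove it in the form used above.

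\begin{lm}\label{lm:rep}
The map $h\mapsto\langle y\rangle_{t,h}$ is Lipschitz, uniformly in $t\ge0$. Hence the equation for $h_t$ in \eqref{process} has a unique solution for every continuous path $b$. Moreover, \eqref{cond} and \eqref{cost} hold.
\end{lm}
\begin{proof}
Let $Q_t$ be the convolution with the centered Gaussian measure of covariance $C_t$. For $f$ bounded and continuous, we set
\[
W_t=-\log Q_t(e^{-W}),\qquad f_t=e^{W_t}\,Q_t(f\,e^{-W}).
\]
Completing the square in \eqref{tilt}, we see that
\[
\langle f\rangle_{t,h}=f_t(C_th),\qquad\langle\nabla W\rangle_{t,h}=\nabla W_t(C_th).
\]
The Hessian of $W_t$ is the mean of $D^2W$ minus the covariance of $\nabla W$, so it is bounded uniformly in $t$. An integration by parts gives
\[
\langle y\rangle_{t,h}=C_t\big(h-\nabla W_t(C_th)\big),
\]
which proves the Lipschitz property.

Since $\partial_tC_t=-C_t^2$, the process $Y_t=C_th_t$ satisfies
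\[
dY_t=C_t\,db_t-C_t^2\,\nabla W_t(Y_t)\,dt=C_t\,(db_t-u_t\,dt),\qquad Y_0=0.
\]
Thus $Y_t\to Y$ almost surely and in $L^2$. Its space-time generator is
\[
\mathcal L=\partial_t+\frac12\,\mathrm{tr}(C_t^2D^2)-C_t^2\,\nabla W_t\cdot\nabla.
\]
From $\partial_tQ_t=-\frac12\,\mathrm{tr}(C_t^2D^2)\,Q_t$ we compute
\[
\mathcal Lf_t=0,\qquad\mathcal LW_t=-\frac12\,|C_t\nabla W_t|^2.
\]
By It\^o's formula, $f_t(Y_t)$ is a bounded martingale and
\[
W_0(0)=\E\,W_T(Y_T)+\frac12\int_0^T\E\,|u_t|^2\,dt.
\]
As $T\to+\infty$ we have $C_T\to0$. Hence $f_T\to f$ locally uniformly, and $W_T\to W$ uniformly because $W$ is Lipschitz. Passing to the limit gives \eqref{cond} and \eqref{cost}.
\end{proof}

For the second lemma we recall the continuous form of the FKG inequality \cite{FKG, KR}. Consider a probability density $e^{-\mathcal U}$ on $\R^m$, with $\mathcal U\in C^2$ and $\partial_k\partial_l\,\mathcal U\le0$ for $k\ne l$. Then any two non-decreasing square integrable functions have non-negative covariance.

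\begin{lm}\label{lm:mono}
Suppose that $A$ is ferromagnetic and that $W$ is a sum of functions of one coordinate. Let $f:\R^m\to\R$ be bounded, continuous and non-decreasing. Fix $t\ge0$ and set $\Psi(b)=\langle f\rangle_{t,h_t(b)}$. If $b$ and $\widetilde b$ are independent standard Brownian motions, then
\[
\rho\mapsto\E\Big[\Psi(b)\,\Psi\big(\rho\,b+\sqrt{1-\rho^2}\,\widetilde b\,\big)\Big]
\]
is non-decreasing on $[-1,1]$.
\end{lm}
\begin{proof}
The FKG inequality applies to the measures \eqref{tilt}. The derivative of $\langle g\rangle_{r,h}$ with respect to $h_k$ is the covariance of $g$ and $y_k$. Therefore $\langle f\rangle_{r,h}$ and all the components of $\langle y\rangle_{r,h}$ are smooth non-decreasing functions of $h$. Their gradients are bounded, since the covariance matrix of $y$ is bounded by Lemma \ref{lm:rep}.

Consider the Euler scheme with step $\tau=t/n$,
\[
h^0=0,\qquad h^{j+1}=h^j+\tau\,\langle y\rangle_{j\tau,h^j}+b_{(j+1)\tau}-b_{j\tau}.
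\]
Let $G$ be the standard Gaussian vector formed by the increments of $b$, divided by $\sqrt\tau$. By induction on $j$, we have $\langle f\rangle_{t,h^n}=\Psi_n(G)$, where $\Psi_n$ is smooth and non-decreasing, has bounded gradient and satisfies $|\Psi_n|\le\sup|f|$. Define $\widetilde G$ in the same way from $\widetilde b$, and let $G_\rho=\rho\,G+\sqrt{1-\rho^2}\,\widetilde G$. For $|\rho|<1$, Gaussian integration by parts gives
\[
\frac d{d\rho}\,\E\big[\Psi_n(G)\,\Psi_n(G_\rho)\big]=\E\big[\nabla\Psi_n(G)\cdot\nabla\Psi_n(G_\rho)\big]\ge0.
\]
The expectation is continuous on $[-1,1]$, so it is non-decreasing there. The drift is continuous, and Lipschitz in $h$, so $h^n\to h_t$ for every continuous path. We conclude by dominated convergence.
\end{proof}

\end{document}
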